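\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the torsion bound]{A short proof of the torsion bound on the lowest magnetic Neumann eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Kachmar and Lotoreichik, which compares the lowest magnetic Neumann eigenvalue of a convex planar domain with that of the disk whose torsion function has the same maximum. The proof reduces the inequality to the monotonicity of one function of one variable, and this monotonicity follows by completing a square. Convexity is not used, so the bound extends to all smooth simply-connected domains, and the geometric factor is improved. The same argument yields the reverse Faber--Krahn inequality of Colbois, L\'ena, Provenzano, and Savo.
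\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Sharp upper bounds on eigenvalues are often obtained by transplanting an eigenfunction of the disk to a general domain. Classical examples can be found in the monograph of P\'olya and Szeg\H{o}~\cite{PS} and in the work of Weinberger~\cite{W} on the Neumann Laplacian. For the Neumann Laplacian with a homogeneous magnetic field, Fournais and Helffer~\cite{FH} conjectured that no simply-connected planar domain has a larger lowest eigenvalue than the disk of equal area. They also drew attention to the role of the torsion function in this problem.

Two later papers treat moderate fields by means of trial functions that are constant on the level lines of the torsion function. Kachmar and Lotoreichik~\cite{KL} compared a convex domain with the disk whose torsion function has the same maximum. Colbois, L\'ena, Provenzano, and Savo~\cite{CLPS24} proved the conjecture in the range of fields where the disk has a radial ground state. The second result does not supersede the first, which is strictly stronger for non-circular ellipses. Our purpose is to give a simpler proof of the first result. The second will follow by changing one parameter.

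\subsection{The operator and the geometric constants}
Throughout the paper, $b>0$ and $\Omega\subset\dR^2$ is a bounded, simply-connected domain with $C^\infty$ boundary. Its torsion function $v=v_\Omega\in C^\infty(\overline\Omega)$ is determined by $-\Delta v=1$ in $\Omega$ and $v=0$ on $\partial\Omega$. It is positive in $\Omega$, and we write
\[
M:=\max v,\qquad \Omega_t:=\{v>t\},\qquad \Gamma_t:=\{v=t\}.
\]
The vector potential $\bA:=b(\partial_2v,-\partial_1v)^\top$ has curl equal to $b$. The lowest magnetic Neumann eigenvalue is
\begin{equation}\label{eq:minmax}
\mu_1^b(\Omega)=\min_{u\in H^1(\Omega)\setminus\{0\}}\frac{\frh_\Omega[u]}{\|u\|^2},
\qquad
\frh_\Omega[u]:=\int_\Omega|(-\ii\nabla-\bA)u|^2\dd x,
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm. As $\Omega$ is simply connected, every other gauge gives the same number; see~\cite[Appendix D]{FHb}. Minimizers in~\eqref{eq:minmax} are called ground states, and they belong to $C^\infty(\overline\Omega)$ by elliptic regularity. We denote by $\cB_R$ the disk $\{|x|<R\}$.

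The bound in~\cite{KL} involves the constants
\[
F(\Omega):=\operatorname*{ess\,inf}_{0<t<M}\int_{\Gamma_t}\frac{\dd\cH^1}{|\nabla v|},
\qquad
G(\Omega):=\operatorname*{ess\,sup}_{0<t<M}\frac{M}{M-t}\int_{\Gamma_t}|\nabla v|\dd\cH^1,
\]
where $\cH^1$ is the length measure. (In that paper the levels are parametrized as $t=M(1-r^2)$.)

\subsection{On the main result and its proof}
According to~\cite[Theorem 3.1]{KL}, if $\Omega$ is convex and $b|\Omega|<\pi$, then
\begin{equation}\label{eq:KL}
\mu_1^b(\Omega)\le\frac{1}{M}\frac{G(\Omega)}{F(\Omega)}\,\mu_1^b(\cB_{2\sqrt M}).
\end{equation}
In Theorem~\ref{thm:main} we prove~\eqref{eq:KL} without convexity and with $G(\Omega)$ replaced by $|\Omega|$, which is never larger.

The proof in~\cite{KL} estimates the three integrals in the Rayleigh quotient separately. To show that the trial function is admissible and the geometric factor finite, it uses the strict concavity of $\sqrt v$, the non-degeneracy of the maximum of $v$, a pointwise bound on $|\nabla v|$, and two-sided bounds on the lengths of the level lines. The proof in~\cite{CLPS24} avoids convexity. It passes instead to a family of singular Sturm--Liouville problems in the area variable, derives a Feynman--Hellmann formula, and determines the sign of the derivative from the eigenvalue equation.

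None of these steps is needed if the numerator and the denominator of the Rayleigh quotient are kept together. By Green's formula,
\[
\frh_\Omega[f(v)]-\lambda\|f(v)\|^2=\int_\Omega\Phi(v)\dd x
\qquad\text{with}\qquad
\Phi'=|f'-\lambda f|^2+(b^2-\lambda^2)|f|^2,
\]
where $\Phi$ does not depend on the domain. The lowest eigenvalue $\lambda$ of a disk is less than $b$, so $\Phi$ is non-decreasing. It then suffices to bound the areas $|\Omega_t|$ from above, and the definition of $F(\Omega)$ does exactly this.

The monotonicity of $\Phi$ is, to our knowledge, the new point. The class of trial functions is that of~\cite{KL,CLPS24}, and the idea of concluding from a monotone integrand goes back at least to~\cite{W}. Apart from standard elliptic theory, we use only Sard's theorem, the co-area formula, the planar isoperimetric inequality, and Parseval's identity.

\subsection*{Structure of the paper}
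Section~\ref{sec:prelim} contains three elementary lemmas with full proofs. The bound is proved in Section~\ref{sec:bound}. Section~\ref{sec:cases}, which is not needed for that proof, treats the disk of equal area and two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Level sets of the torsion function}
The following computation is the classical one behind Talenti's comparison theorem~\cite{T}; see also~\cite[Section 4]{KL} and~\cite[Section 2]{CLPS24}.

\begin{lem}\label{lem:levels}
We have $G(\Omega)\ge|\Omega|$ and $4\pi\le F(\Omega)\le|\Omega|/M$. Moreover,
\begin{equation}\label{eq:area}
|\Omega_t|\le\max\big\{|\Omega|-F(\Omega)t,\,0\big\}\qquad\text{for all } t\ge0.
\end{equation}
\end{lem}

\begin{proof}
By Sard's theorem, almost every $t\in(0,M)$ is a regular value of $v$. For such $t$ the non-empty set $\Omega_t$ has smooth boundary $\Gamma_t$, and $\int_{\Gamma_t}|\nabla v|\dd\cH^1=-\int_{\Omega_t}\Delta v\dd x=|\Omega_t|$. Letting $t\to0$ gives $G(\Omega)\ge|\Omega|$. The isoperimetric and Cauchy--Schwarz inequalities give
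\begin{equation}\label{eq:isop}
4\pi|\Omega_t|\le\cH^1(\Gamma_t)^2\le|\Omega_t|\int_{\Gamma_t}\frac{\dd\cH^1}{|\nabla v|},
\end{equation}
so $F(\Omega)\ge4\pi$. For $0<t\le M$, the co-area formula~\cite[\S3.4]{EG} on the set $\{v\le t,\ \nabla v\ne0\}$ yields
\begin{equation}\label{eq:coarea}
|\Omega|-|\Omega_t|\ge\int_0^t\int_{\Gamma_s}\frac{\dd\cH^1}{|\nabla v|}\dd s\ge F(\Omega)t.
\end{equation}
Since $\Omega_t$ is empty for $t\ge M$, this proves both $F(\Omega)M\le|\Omega|$ and~\eqref{eq:area}.
\end{proof}

\subsection{Magnetic energy on a general domain}
For a complex-valued $C^1$-function $g$ on an interval $[0,T]$ we put
\[
E_g(t):=\int_0^t\big(|g'(s)|^2+b^2|g(s)|^2\big)\dd s.
\]
The identity below is an integrated form of a level-line formula in~\cite[Section 2]{CLPS24}. The inequality is known from~\cite{CLPS23}.

\begin{lem}\label{lem:energy}
For every $g\in C^1([0,M])$ we have $\frh_\Omega[g(v)]=\int_\Omega E_g(v)\dd x$. In particular, $\mu_1^b(\Omega)<b$.
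\end{lem}

\begin{proof}
The real vectors $\bA$ and $\nabla v$ are orthogonal, $|\bA|=b|\nabla v|$, and $E_g(v)$ vanishes on $\partial\Omega$. Hence, by Green's formula,
\[
\frh_\Omega[g(v)]=\int_\Omega\big(|g'(v)|^2+b^2|g(v)|^2\big)|\nabla v|^2\dd x
=\int_\Omega\nabla\big(E_g(v)\big)\cdot\nabla v\dd x=\int_\Omega E_g(v)\dd x.
\]
For $g(t)=e^{bt}$ we have $E_g=b(g^2-1)<bg^2$, so $\mu_1^b(\Omega)<b$ by~\eqref{eq:minmax}.
\end{proof}

\subsection{Ground states on a disk}
On $\cB=\cB_R$ we have $v_\cB=(R^2-|x|^2)/4$ and $\bA=\frac b2(-x_2,x_1)^\top$. A radial ground state $U(|x|)$ can be written as $f(v_\cB)$ with $f\in C^1([0,R^2/4])$. Indeed, $f'(v_\cB)=-2U'(r)/r$ for $r=|x|>0$, and this tends to $-2U''(0)$ as $r\to0$. The next fact is known; see~\cite[Proposition 3.3]{KL22}.

\begin{lem}\label{lem:disk}
If $bR^2\le1$, then every ground state on $\cB=\cB_R$ is radial.
\end{lem}

\begin{proof}
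Expand a ground state in polar coordinates as $u=\sum_{m\in\dZ}u_m(r)e^{\ii m\theta}$. The radial functions $U_m(x):=u_m(|x|)$ are Lipschitz. Parseval's identity and the relation $(\frac mr-\frac{br}2)^2=\frac{b^2r^2}4+\frac{m(m-br^2)}{r^2}$ give
\[
\frh_\cB[u]=\sum_{m\in\dZ}\frh_\cB[U_m]+2\pi\sum_{m\ne0}\int_0^R m(m-br^2)|u_m(r)|^2\frac{\dd r}{r}.
\]
By~\eqref{eq:minmax}, the first sum is at least $\mu_1^b(\cB)\sum_m\|U_m\|^2=\mu_1^b(\cB)\|u\|^2=\frh_\cB[u]$. Since $m(m-br^2)>0$ for $m\ne0$ and $r<R$, all $u_m$ with $m\neq0$ vanish.
\end{proof}

\section{The bound on the lowest magnetic Neumann eigenvalue}\label{sec:bound}

It costs nothing to leave the radius of the comparison disk free.

\begin{prop}\label{prop:comparison}
If the disk $\cB=\cB_R$ has a radial ground state, then
\[
\mu_1^b(\Omega)\le c\,\mu_1^b(\cB),\qquad\text{where}\quad c:=\max\Big\{1,\frac{4|\Omega|}{F(\Omega)R^2}\Big\}.
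\]
\end{prop}

\begin{proof}
Put $\lambda:=\mu_1^b(\cB)$ and $N:=R^2/4$. Write the radial ground state as $f(v_\cB)$ with $f\in C^1([0,N])$, and let $\Phi:=E_f-\lambda|f|^2$. Since $0\le\lambda<b$ by Lemma~\ref{lem:energy}, the continuous function
\begin{equation}\label{eq:square}
\Phi'=|f'-\lambda f|^2+(b^2-\lambda^2)|f|^2
\end{equation}
is non-negative and not identically zero. On the disk, $|\{v_\cB>t\}|=|\cB|(1-t/N)$ for $0\le t\le N$, so Lemma~\ref{lem:energy} and Fubini's theorem give
\begin{equation}\label{eq:disk}
0=\frac1{|\cB|}\int_\cB\Phi(v_\cB)\dd x=\Phi(0)+\int_0^N\Phi'(t)\Big(1-\frac tN\Big)\dd t.
\end{equation}
In particular $-\lambda|f(0)|^2=\Phi(0)<0$, and thus $f(0)\ne0$.

Now let $w:=v_\Omega/c$. As $cF(\Omega)\ge|\Omega|/N$, Lemma~\ref{lem:levels} shows that $0\le w\le N$ and that $|\{w>t\}|\le|\Omega|(1-t/N)$ for $0\le t\le N$. Comparing with~\eqref{eq:disk}, we obtain
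\begin{equation}\label{eq:domain}
\frac1{|\Omega|}\int_\Omega\Phi(w)\dd x=\Phi(0)+\int_0^N\Phi'(t)\frac{|\{w>t\}|}{|\Omega|}\dd t\le0.
\end{equation}
Our trial function is $u:=f(w)\in C^1(\overline\Omega)$. It is non-trivial, because it equals $f(0)$ on $\partial\Omega$. For $g(t):=f(t/c)$ we have
$E_g(t)=c\int_0^{t/c}(c^{-2}|f'|^2+b^2|f|^2)\dd s\le cE_f(t/c)$, since $c\ge1$. Hence, by Lemma~\ref{lem:energy},
\begin{equation}\label{eq:final}
\frh_\Omega[u]-c\lambda\|u\|^2\le c\int_\Omega\Phi(w)\dd x\le0,
\end{equation}
and the claim follows from~\eqref{eq:minmax}.
\end{proof}

The main result is the case $R=2\sqrt M$.

\begin{thm}\label{thm:main}
Let $\Omega\subset\dR^2$ be a bounded, simply-connected domain with $C^\infty$ boundary, let $M=\max v_\Omega$, and suppose that $0<b|\Omega|\le\pi$. Then $4\pi\le F(\Omega)<\infty$ and
\[
\mu_1^b(\Omega)\le\frac1M\frac{|\Omega|}{F(\Omega)}\,\mu_1^b(\cB_{2\sqrt M})
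\le\frac1M\frac{G(\Omega)}{F(\Omega)}\,\mu_1^b(\cB_{2\sqrt M}).
\]
\end{thm}

\begin{proof}
Let $R=2\sqrt M$. By Lemma~\ref{lem:levels}, $4\pi\le F(\Omega)\le|\Omega|/M$. Hence $bR^2\le b|\Omega|/\pi\le1$, and by Lemma~\ref{lem:disk} we may apply Proposition~\ref{prop:comparison}, in which $c=|\Omega|/(MF(\Omega))$. This is the first inequality. The second follows from $|\Omega|\le G(\Omega)$.
\end{proof}

The middle expression is always finite, so no upper bound on $G(\Omega)$ is required. If $\Omega$ is a disk, then $F(\Omega)=4\pi$ and $G(\Omega)=|\Omega|=4\pi M$, and both inequalities are equalities.

\section{The case of equal areas and two examples}\label{sec:cases}

A different radius in Proposition~\ref{prop:comparison} gives the main theorem of~\cite{CLPS24}.

\begin{cor}
Let $\cB$ be the disk with $|\cB|=|\Omega|$. Suppose that $\cB$ has a radial ground state, as is the case when $b|\Omega|\le\pi$. Then $\mu_1^b(\Omega)\le\mu_1^b(\cB)$, with equality only if $\Omega$ is a disk.
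\end{cor}

\begin{proof}
Since $F(\Omega)\ge4\pi$ and $|\Omega|=\pi R^2$, Proposition~\ref{prop:comparison} holds with $c=1$.

If the eigenvalues are equal, then~\eqref{eq:final} forces equality in~\eqref{eq:domain}. By~\eqref{eq:square} and $f(0)\ne0$, we have $\Phi'>0$ near $0$. Therefore $|\Omega_t|=|\Omega|(1-t/N)=|\Omega|-4\pi t$ for some $t\in(0,M)$. We conclude as in~\cite{CLPS24}. By~\eqref{eq:coarea}, equality holds in~\eqref{eq:isop} at almost every level $s\in(0,t)$, so these sets $\Omega_s$ are disks. Their increasing union $\Omega$ is then a disk too.
\end{proof}

\begin{exam}
Let $\Omega$ be an ellipse with semi-axes $\alpha$ and $\beta$. Then $v=M(1-x_1^2/\alpha^2-x_2^2/\beta^2)$ with $4M=2\alpha^2\beta^2/(\alpha^2+\beta^2)$. Thus $|\Omega_t|=|\Omega|(1-t/M)$, and the co-area formula gives $F(\Omega)=|\Omega|/M$. For $b\alpha\beta\le1$, Theorem~\ref{thm:main} becomes $\mu_1^b(\Omega)\le\mu_1^b(\cB_{2\sqrt M})$, as found in~\cite[Theorem 5.1]{KL}.
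\end{exam}

\begin{exam}
Theorem~\ref{thm:main} improves strictly on~\eqref{eq:KL} for some convex domains. Let $\Omega$ be smooth and convex with
\[
(-\ell,\ell)\times(-1,1)\subset\Omega\subset(-\ell-1,\ell+1)\times(-1,1).
\]
The maximum principle gives $M\le\frac12$, and also $v\ge\frac12(1-x_2^2)-\frac{\cosh x_1}{\cosh\ell}\cos x_2$ on the smaller rectangle. Since $|\Omega_t|\le G(\Omega)(1-t/M)$ for almost every $t\in(0,M)$, we get
\[
\frac{4\ell}3-4\le\int_\Omega v\dd x=\int_0^M|\Omega_t|\dd t\le\frac{M\,G(\Omega)}2\le\frac{G(\Omega)}4.
\]
Hence $G(\Omega)>4\ell+4\ge|\Omega|$ whenever $\ell>15$.
\end{exam}

\end{document}
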